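\documentclass[pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\begin{document}

\title{Critical anharmonicity of the bosonic Laughlin state in a rotating Bose gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $N$ bosons in the lowest Landau level, with a contact interaction of strength $g$, which rotate in a harmonic trap with a quartic correction of strength $\lambda$. We prove that the Laughlin state is lost on the scale $\lambda\sim g/N^2$. At the angular momentum $L=N(N-1)$, and for $\lambda N^2/g$ below a constant independent of $N$, the ground state is unique, it has a gap of order $g$, and its overlap with the Laughlin state is $1-O(1/N)$. This holds although the quartic energy is of order $N$ times the gap. For $\lambda N^2/g\ge 17$ the squared overlap is $O(N^{-3})$. At fixed rotational frequency, in a suitable window, we also improve the known condition for a fully correlated ground state from $\lambda N^3\ll g$ to $\lambda N^2\ll g$.
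\end{abstract}

\maketitle

\section{Introduction}

A rapidly rotating Bose gas is one of the simplest systems in which the mean-field approximation fails. In a harmonic trap and in the lowest Landau level, this approximation gives the correct energy for angular momenta $L\ll N^2$ \cite{LSY}. For $L=N(N-1)$ the lowest-energy state is instead the bosonic Laughlin state \cite{Laughlin,WGS,Cooper}. Since real traps are not exactly harmonic, it is natural to ask how much anharmonicity this state tolerates.

Vasilakis {\it et al.}\ \cite{source} diagonalized the Hamiltonian for up to six atoms, with $\lambda=g=0.1$. They found that the quartic term removes the Laughlin correlations and concluded that the mean-field approximation remains valid in the anharmonic trap. Earlier, Roussou {\it et al.}\ \cite{frag} had compared the Laughlin state with a giant vortex and estimated the threshold as $\lambda\sim g/N^{3/2}$. On the rigorous side, Rougerie, Serfaty and Yngvason \cite{RSY} gave criteria for the ground state to lie in the kernel of the interaction. Their argument compares the total quartic energy, of order $\lambda N^3$, with the spectral gap of the interaction. Even with a gap of order $g$ it thus requires $\lambda\ll g/N^3$.

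Uniform gaps have been established recently, for fermions on the sphere \cite{OAI1,SK} and for bosons on the plane (see Ref.\,\cite{ST} and the work cited there). The result closest to ours is that of Ref.\,\cite{OAI2}, where the fermionic Laughlin gap on the sphere is shown to survive weak bounded potentials. A trapped gas differs in two ways. Its atoms are bosons, so that occupancies are unbounded. It also has an edge, so that the Laughlin state competes with infinitely many other states of zero interaction energy.

Here we determine the order of the critical anharmonicity, which turns out to be $g/N^2$. Section II contains the model and the results. In Sec.\,III we derive a local form of the gap inequality, and in Sec.\,IV we bound the quartic energy of the states with zero interaction energy. We combine the two in Sec.\,V into an inequality for all states. The overlaps are evaluated in Sec.\,VI, and Sec.\,VII gives our conclusions.

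\section{Model}

\subsection{Hamiltonian and results}

We use the Hamiltonian of Ref.\,\cite{source}, with the atom mass, the trap frequency and $\hbar$ equal to one. We omit the Gaussian factor, so that states are symmetric entire functions of $z_1,\dots,z_N$. With $m_i=z_i\partial_{z_i}$,
\begin{equation}
H=L+\frac{\lambda}{2}W+gV,\qquad L=\sum_i m_i,\quad W=\sum_i(m_i+1)(m_i+2),\quad V=\sum_{i<k}P_{ik},
\end{equation}
where $\lambda,g>0$ and $P_{ik}$ projects on zero relative angular momentum. Functions of position act through their projection on the lowest Landau level. Writing $s_i=|z_i|^2$, we have in this sense $\sum_i s_i=L+N$ and $\sum_i s_i^2=W$.

The zero modes of $V$ are the functions $\Delta^2G$, with $\Delta=\prod_{i<k}(z_i-z_k)$ and $G$ symmetric. For $L=L_N\equiv N(N-1)$ the only one is the normalized Laughlin state $\Psi_L\propto\Delta^2$. We denote by $W_0$ and $E_L$ its expectation values of $W$ and $H$, and we set
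\begin{equation}
\kappa=\lambda N^2/g .
\end{equation}
Throughout, $N\ge2$, and $c$ and $C$ are positive numerical constants, which may change from line to line.

\begin{theorem}
There is a constant $\kappa_0>0$ such that the following holds in the sector $L=L_N$, for every $N$.

(a) If $\kappa\le\kappa_0$, the ground state $\Psi$ is unique and the gap above it is at least $0.003\,g$. The state and its energy $E$ satisfy
\begin{equation}
1-|\langle\Psi|\Psi_L\rangle|^2\le \frac{C\kappa^2}{N},\qquad 0\le E_L-E\le \frac{Cg\kappa^2}{N}.
\label{main}
\end{equation}

(b) If $\kappa\ge17$, every ground state satisfies $|\langle\Psi|\Psi_L\rangle|^2\le C/N^3$.
\end{theorem}

\begin{theorem}
If $C\lambda N\le1-\Omega\le cg/N$, every ground state of $H-\Omega L$ has $\langle V\rangle\le C\kappa$, and its weight outside the space of zero modes is at most $C\kappa$.
\end{theorem}

Theorems 1(a) and 2 follow from one inequality, whose error is smaller than the quartic energy by a factor of $N$.

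\begin{proposition}
There are constants $C_0\ge1$ and $C_1,\eta>0$ such that, whenever $0<C_0\varepsilon N\le\theta\le\eta/N$,
\begin{equation}
V+\theta(L-L_N)+\varepsilon\left(W-\tfrac43N^3\right)\ge-C_1\varepsilon N^2
\label{prop}
\end{equation}
on all states of $N$ atoms.
\end{proposition}

\subsection{Pairs and coherent states}

For a pair of atoms let $x=(z_1+z_2)/\sqrt2$ and $u=(z_1-z_2)/\sqrt2$. The normalized monomial $x^{M-j}u^j$ is denoted by $|M-j,j\rangle$, where $M$ is the total and $j$ the relative angular momentum. Thus $P=\sum_M|M,0\rangle\langle M,0|$.

Let $|w\rangle\propto e^{\bar wz}$ be the normalized coherent orbital at $w$, $a_w$ its annihilation operator, and $\nu_w=a_w^\dagger a_w$. For a bounded function $U$, and for $\beta\ge0$,
\begin{equation}
U=\int U(w)\,|w\rangle\langle w|\,\frac{d^2w}{\pi},\qquad
(1+\beta)^{-m-1}=\int e^{-\beta|w|^2}|w\rangle\langle w|\,\frac{d^2w}{\pi}.
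\label{symbol}
\end{equation}
The interaction energy near the origin is measured by
\begin{equation}
V_\beta=\frac2\pi\int e^{-\beta|w|^2}\binom{\nu_w}{2}d^2w=\sum_{\rm pairs}P\,(1+\beta/2)^{-M-1}.
\end{equation}
Since $\nu\le\nu^2\le1+3\binom\nu2$ for integer $\nu\ge0$, we have
\begin{equation}
\int e^{-\beta|w|^2}\nu_w\,d^2w\le\int e^{-\beta|w|^2}\nu_w^2\,d^2w\le C(\beta^{-1}+V_\beta).
\label{dens1}
\end{equation}
We also need the bound
\begin{equation}
\sum_{\rm pairs}e^{-\beta M}2^{-j}\le C\int e^{-\beta|w|^2}\nu_w^2\,d^2w,\qquad 0\le\beta\le\tfrac12 .
\label{dens2}
\end{equation}
To see this, use $M\ge M-j$ and apply Eq.\,(\ref{symbol}) to the $x$ and $u$ oscillators. The pair operator is then bounded by an integral of $|w,w'\rangle\langle w,w'|$ with the weight $C\exp[-\beta\max(|w|^2,|w'|^2)-|w-w'|^2/4]$. Equation (\ref{dens2}) follows from
\[
a_{w'}^\dagger a_w^\dagger a_wa_{w'}=\nu_{w'}\nu_w-\langle w'|w\rangle a_{w'}^\dagger a_w\le\nu_w^2+\nu_{w'}^2 .
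\]

\section{A local form of the gap inequality}

We use the spectator description of Seidel and Tang \cite{ST}. The identity (\ref{square}) and the inequalities (\ref{exch}) and (\ref{occ}) are theirs, as is the idea of combining them to get a gap. We rederive them and give explicit weights, because we need to retain only the interaction near the removed pair.

For a symmetric state $\Psi$ of $n\ge2$ atoms define
\[
\Phi=T\Psi=\binom n2^{1/2}P_{12}\Psi,\qquad \|\Phi\|^2=\langle\Psi|V|\Psi\rangle .
\]
This is a function of $x$ and of the ``spectators'' $z_3,\dots,z_n$. For each spectator $k$, let $r=(2z_k-z_1-z_2)/\sqrt6$. Together with $u$ and the center of mass of the three atoms, it forms an orthonormal set of coordinates. Let $\mathcal N_\ell$ be the sum over $k$ of the projectors on degree $\ell$ in $r$. No linear form in $u$ and $r$ is symmetric in the three atoms, and therefore $\mathcal N_1\Phi=0$.

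The transposition $\tau_k$ of atoms $2$ and $k$ maps $u\to(u-\sqrt3r)/2$ and $r\to-(\sqrt3u+r)/2$. Its diagonal element in the state $u^jr^\ell$ is
\begin{equation}
e_{j\ell}=2^{-j}\left(-\tfrac12\right)^\ell\sum_i\binom ji\binom\ell i(-3)^i .
\end{equation}
Using $P_{1k}\Psi=\tau_kP_{12}\Psi$, and the same relation with $1$ and $2$ interchanged, we find
\begin{equation}
\langle\Psi|V^2|\Psi\rangle=\langle\Phi|1+Y+V'|\Phi\rangle,\qquad Y=2\sum_\ell\left(-\tfrac12\right)^\ell\mathcal N_\ell .
\label{square}
\end{equation}
Here and below a prime denotes an operator on the spectators.

On functions symmetric in the spectators, $1+\sum_k\tau_k$ is a positive multiple of the symmetrizer of atom $2$ and the spectators. Its expectation value in $u^j\Phi$ gives, for every $j$,
\begin{equation}
1+\sum_\ell e_{j\ell}\,\mathcal N_\ell\ge0 .
\label{exch}
\end{equation}

Next let $\rho_{p\alpha}$ project on the state $x^p$ of the pair, magnetically translated so that both atoms move by $\alpha$. Then $(2/\pi)\int\rho_{p\alpha}\,d^2\alpha=1$. Define
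\[
V^{(p)}=\frac2\pi\int\rho_{p\alpha}\otimes\binom{\nu'_\alpha}{2}d^2\alpha\le V' .
\]
We multiply $\nu'_\alpha\le1+\binom{\nu'_\alpha}2$ by $\rho_{p\alpha}$ and integrate. For each spectator, the integration traces out the center of mass of the three atoms, with a Jacobian $2/3$. Each of the $p$ quanta of $x$ goes into $r$ with probability $1/3$. Hence
\begin{equation}
\sum_\ell2^{-\ell}\left(\tfrac23\right)^{p+1}\binom p\ell\mathcal N_\ell\le1+V^{(p)} .
\label{occ}
\end{equation}

\begin{lemma}
There are weights $y_p\ge0$, with $0<\sum_py_p<1/2$, such that
\begin{equation}
\Big\langle\Phi\Big|1+Y+\sum_py_pV^{(p)}\Big|\Phi\Big\rangle\ge\gamma\|\Phi\|^2,\qquad\gamma=0.006 .
\label{local}
\end{equation}
In particular $V^2\ge\gamma V$ for every atom number.
\end{lemma}

{\it Proof.} Let $a=0.114$, $A=0.0036$ and $B=0.00078$. We give Eq.\,(\ref{exch}), for $j\ge2$, and Eq.\,(\ref{occ}), for $p\ge0$, the weights
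\[
x_j=4ae^{-1/3}\frac{(2/3)^{j-2}}{(j-2)!},\qquad
y_p=A\left(\tfrac32\right)^{10}\delta_{p,9}+\frac{3B}{256}\binom{p+6}{6}\left(\tfrac34\right)^p .
\]
Their sums are $\sum x_j=4ae^{1/3}<0.6365$ and $\sum y_p=A(3/2)^{10}+192B<0.3574$. Together they are less than $1-\gamma$.

In terms of the Laguerre polynomials $\mathcal L_\ell$, one has $\sum_j e_{j\ell}\,t^j/j!=(-\frac12)^\ell e^{t/2}\mathcal L_\ell(3t/2)$. We differentiate twice at $t=2/3$, and use $\mathcal L_\ell''(1)=-\ell\mathcal L_\ell(1)$ and $\mathcal L_\ell'(1)=\ell[\mathcal L_\ell(1)-\mathcal L_{\ell-1}(1)]$. This gives
\[
\sum_jx_je_{j\ell}=a\left(-\tfrac12\right)^\ell\Lambda_\ell,\qquad
\Lambda_\ell=(1-3\ell)\mathcal L_\ell(1)-6\ell\mathcal L_{\ell-1}(1).
\]
Moreover, $\sum_py_p(2/3)^{p+1}\binom p\ell=A\binom9\ell+B\binom{\ell+6}6$. Equation (\ref{local}) thus follows if
\begin{equation}
(-1)^\ell(a\Lambda_\ell-2)\le A\binom9\ell+B\binom{\ell+6}{6}\qquad\text{for all }\ell\ne1 .
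\label{check}
\end{equation}
The numbers $\mathcal L_\ell(1)$ follow from $\mathcal L_0(1)=1$, $\mathcal L_1(1)=0$ and $(\ell+1)\mathcal L_{\ell+1}(1)=\ell[2\mathcal L_\ell(1)-\mathcal L_{\ell-1}(1)]$. For $\ell\le13$ the two sides of Eq.\,(\ref{check}) are, to three decimals,
\[
\begin{array}{r|r|r|r}
\ell&\Lambda_\ell&\text{left}&\text{right}\\ \hline
0&1.000&-1.886&0.004\\
2&2.500&-1.715&0.151\\
3&14.333&0.366&0.368\\
4&22.875&0.608&0.617\\
5&25.283&-0.882&0.814\\
6&21.168&0.413&1.023\\
7&11.601&0.677&1.468\\
8&-1.599&-2.182&2.375\\
9&-16.369&3.866&3.908\\
10&-30.734&-5.504&6.246\\
11&-43.015&6.904&9.653\\
12&-51.937&-7.921&14.480\\
13&-56.674&8.461&21.163
\end{array}
\]
For $\ell\ge14$ the standard bound $|\mathcal L_\ell(1)|\le e^{1/2}$ \cite{AS} shows that the left side is at most $2+1.7\ell$. At $\ell=14$ this equals $25.8$, while the right side exceeds $30$. After division by $\ell$, the first expression decreases with $\ell$ and the second increases. This proves Eq.\,(\ref{check}). The last claim follows from Eq.\,(\ref{square}) and $V^{(p)}\le V'$. \hfill$\square$

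\section{Quartic energy of the zero modes}

The incompressibility estimates of Ref.\,\cite{LRY} bound the potential energy of zero modes to leading order. We need an error that is smaller by a factor of $N$. Define
\[
\Theta_n(s)=s^2-(s-2n)_+^2=(2n-s)_+^2+4ns-4n^2 .
\]

\begin{lemma}
There is a constant $C_0\ge1$ such that every normalized zero mode with $n$ atoms and $L=n(n-1)+d$ satisfies
\begin{equation}
\Big\langle\sum_i\Theta_n(s_i)\Big\rangle\ge\tfrac43n^3-C_0\,n(n+d).
\label{zero}
\end{equation}
\end{lemma}

The statement is trivial for $n\le1$. For $n\ge2$ we write the state as $F=\Delta^2G$, with $G$ homogeneous of degree $d$, and proceed in three steps.

\subsection{Angular momentum of the outer atoms}

Fix $\sigma>0$ and a configuration, and let $I$ be the set of atoms with $s_i>\sigma$. Let $\varphi(\zeta)$ be the polynomial obtained from $F$ by replacing $z_i$ with $\zeta z_i$ for $i\in I$. It vanishes to order at least $|I|(|I|-1)$ at $\zeta=0$. It also has double zeros at the points $z_k/z_i$, $i\in I$, $k\notin I$, which lie inside the unit disk.

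Write $\varphi=bh$, where $b$ is the Blaschke product with these zeros, so that $h$ is holomorphic on the closed disk. As in Carleson's formula for the Dirichlet integral \cite{Carleson}, averages over the unit circle obey
\[
\oint\bar\varphi\,\zeta\varphi'=\oint|\varphi|^2|b'|+\oint\bar h\,\zeta h'\ge\oint|\varphi|^2|b'|,
\]
where
\[
|b'(\zeta)|=|I|(|I|-1)+2\sum_{i\in I,\,k\notin I}\frac{s_i-s_k}{|\zeta z_i-z_k|^2}.
\]
A common rotation of the atoms in $I$ preserves both $I$ and the Gaussian measure. We may therefore integrate over all configurations, and then over $0<\sigma<2n$. With $f(s)=\min(s,2n)$ and $f_i=f(s_i)$, the left side becomes
\[
\sum_i\int f_i\,\bar F\,z_i\partial_{z_i}F\,e^{-\sum_k s_k}=\Big\langle\sum_i\big[sf-(sf)'\big](s_i)\Big\rangle ,
\]
by partial integration. Since $(sf)'\ge0$, we obtain
\begin{equation}
\Big\langle\sum_is_if_i\Big\rangle\ge\Big\langle\sum_{i\ne k}\mathcal K(z_i,z_k)\Big\rangle,\qquad
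\mathcal K(z_i,z_k)=\min(f_i,f_k)+(f_i-f_k)\frac{s_i-s_k}{|z_i-z_k|^2}.
\label{blaschke}
\end{equation}

\subsection{Expansion around the uniform disk}

Let $\mu$ be the measure of density $1/(2\pi)$ on the disk $|z|^2\le2n$, which has mass $n$, and let $\varrho=\sum_i\delta_{z_i}-\mu$. The symbol $\iint'$ will mean that the diagonal is omitted.

The angular average of $\mathcal K(z_i,z_k)$ is $\max(f_i,f_k)$. It follows that $\int\mathcal K(z_i,w)\,d\mu(w)=n^2+f_i^2/4$ and that $\iint\mathcal K\,d\mu\,d\mu=4n^3/3$. Because $\Theta_n=2sf-f^2$, Eq.\,(\ref{blaschke}) becomes
\begin{equation}
\Big\langle\sum_i\Theta_n(s_i)\Big\rangle\ge\tfrac43n^3+2\Big\langle{\iint}'\mathcal K\,d\varrho\,d\varrho\Big\rangle .
\label{expand}
\end{equation}
With $\xi(z)=zf(|z|^2)$ we can write
\[
\mathcal K(z_i,z_k)=2\,{\rm Re}\,\frac{\xi(z_i)-\xi(z_k)}{z_i-z_k}-\max(f_i,f_k).
\]
As $\varrho$ is neutral, the second term contributes $\int_0^{2n}\varrho(\{s\le\sigma\})^2d\sigma+\sum_if_i\ge0$ to the double integral.

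The first term is controlled by the Coulomb energy $\mathcal F=-\iint'\log|z-w|\,d\varrho\,d\varrho$. This is a case of the commutator estimate of Ref.\,\cite{Serfaty}, and it has a short proof here. The Lipschitz constant of $\xi$ is at most $6n$, so that
\[
\mathcal F_t=-{\iint}'\log\big|z-w+t[\xi(z)-\xi(w)]\big|\,d\varrho\,d\varrho
\]
is harmonic in the complex variable $t$ for $|t|\le1/(12n)$. It is the Coulomb energy of $n$ point charges in a neutralizing background of density at most $2/\pi$.

Following Onsager \cite{Onsager}, we spread each charge over a circle of radius one. The resulting energy is nonnegative, and the circles have zero self-energy. The repulsion between the charges does not increase. The interaction of each charge with the background changes by at most $2\cdot(2/\pi)(\pi/2)=2$. Hence $\mathcal F_t\ge-2n$.

Harnack's inequality for $\mathcal F_t+2n$ gives $|\nabla_t\mathcal F_t|\le24n(\mathcal F+2n)$ at $t=0$. Consequently
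\begin{equation}
{\iint}'\mathcal K\,d\varrho\,d\varrho\ge-48\,n(\mathcal F+2n).
\label{comm}
\end{equation}

\subsection{Coulomb energy}

It remains to show that $\langle\mathcal F\rangle\le C(n+d)$. Let $\phi(y)=y-1-\log y$, and put $\chi(s)=n\phi(s/2n)$ for $s>2n$ and $\chi(s)=0$ otherwise. Evaluating the potential of the disk gives
\begin{equation}
\mathcal E\equiv\mathcal F+\sum_i\chi(s_i)=-\log|\Delta|^2+\tfrac12\sum_is_i+\tfrac12n^2\log2n-\tfrac34n^2 .
\end{equation}
With $D=n(n-1)/2$ and $S=\sum_is_i$, we have $\mathcal E=\mathcal E_*+D\phi(S/2D)$. Here $\mathcal E_*$ is invariant under dilations, and on the unit sphere it equals $-\log|\Delta|^2$ plus a constant.

In the state $F$, the variable $S$ has a Gamma distribution with parameter $2D+d+n$. Thus $\langle\log S\rangle\ge-\log\langle1/S\rangle\ge\log2D$, and $\langle D\phi(S/2D)\rangle\le(n+d)/2$.

Consider next the probability measure proportional to $|\Delta|^{2\beta}|G|^2$ on the unit sphere. The mean of $\mathcal E_*$ is nonincreasing in $\beta$, since its derivative is minus a variance. Passing from $\beta=2$ to $\beta=1$, and using $\mathcal E_*\le\mathcal E$, we get
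\begin{equation}
\langle\mathcal F\rangle\le\tfrac12(n+d)+\langle\mathcal E\rangle_G,
\label{mono}
\end{equation}
where $\langle\cdot\rangle_G$ refers to the probability measure on $\mathbb C^n$ proportional to $|G|^2e^{-\mathcal E}$.

The measure proportional to $e^{-\mathcal E}$ is the law of the eigenvalues of an $n\times n$ complex Gaussian matrix \cite{Ginibre}. Since $G$ is symmetric, it is a holomorphic polynomial in the matrix entries, homogeneous of degree $d$. For the standard complex Gaussian measure and holomorphic $G$ with $\int|G|^2=1$, the logarithmic Sobolev inequality \cite{Gross,Carlen} reads $\int|G|^2\log|G|^2\le\int|\partial G|^2$. For homogeneous $G$ the right side equals $d$. The relative entropy of the measure $\langle\cdot\rangle_G$ with respect to the eigenvalue law is therefore at most $d$. By the Gibbs variational principle,
\[
\tfrac12\langle\mathcal E\rangle_G\le d+\log(Z_{1/2}/Z_1),\qquad Z_t=\int_{\mathbb C^n} e^{-t\mathcal E}.
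\]
We have $\int|\Delta|^2e^{-S/2}=\pi^n2^{D+n}\,n!\prod_{k<n}k!$, and Stirling's formula gives $\log Z_1=n\log n+O(n)$. From $\mathcal F\ge-2n$ we get $Z_{1/2}\le e^n(\int e^{-\chi/2}d^2z)^n\le(Cn)^n$. Hence $\langle\mathcal E\rangle_G\le2d+Cn$. Together with Eqs.\,(\ref{expand}), (\ref{comm}) and (\ref{mono}), this proves Lemma 2. \hfill$\square$

For the Laughlin state there is a matching upper bound. In each monomial of $\Delta^2$, the exponents are the sum of two permutations of $(0,\dots,N-1)$. Thus $\sum_im_i^2\le4\sum_{k<N}k^2$, and with Lemma 2,
\begin{equation}
\tfrac43N^3-C_0N^2\le W_0\le\tfrac43N^3+N^2 .
\label{W0}
\end{equation}

\section{Energy in the anharmonic potential}

We now pass from zero modes to all states. If a ground state had an appreciable interaction energy, we could lower its energy by removing an interacting pair together with the atoms around it. Loss channels have also been used in gap estimates \cite{LZ}. In our case the channel has to recover the term $V^{(p)}$ of Lemma 1, while creating almost no new interaction energy.

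\subsection{Removal of atoms near a point}

\begin{lemma}
There is a constant $\eta_0>0$ with the following property. Let $K=V+\vartheta L+\sum_iU(z_i)$, with $\vartheta\ge0$, $U$ real and $\vartheta+\|U\|_\infty\le\eta_0$. For every point $\alpha$ there is a quantum channel $\mathcal C_\alpha$, which does not increase the atom number, such that
\begin{equation}
\mathcal C_\alpha^\dagger(K)\le K-\frac12\binom{\nu_\alpha}{2}+\frac\gamma2 .
\label{loss}
\end{equation}
\end{lemma}

{\it Proof.} We translate $\alpha$ to the origin. This preserves $V$ and $\|U\|_\infty$, and it turns $L$ into the one-body operator $b^\dagger b$, with $b=\partial_z+{\rm const}$.

For $0<\delta\le1/10$, let $q=1-2\delta$, $\sigma=1-\delta$, and $R=1-q^m$. Map each atom by the isometry $\psi\to R\psi\oplus(1-R^2)^{1/2}\psi$, and discard the second component. The dual of this channel replaces a one-body operator $O$ by $ROR$, and a two-body operator $O$ by $(R\otimes R)O(R\otimes R)$. We estimate the three terms of $K$ in turn.

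{\it Interaction.} The operators $q^{m_1}$ and $q^{m_2}$ map $x$ to $\sigma x\mp\delta u$. Hence $(R\otimes R)|M,0\rangle=t_M|M,0\rangle-|v_M\rangle$, where
\[
0\le t_M=1-2\sigma^M+q^M\le1-\sigma^M,\qquad
|v_M\rangle=2\sum_{j=2,4,\dots}\binom Mj^{1/2}\sigma^{M-j}\delta^j|M-j,j\rangle .
\]
The Schwarz inequality, with weights $1-\sigma^M$ and $\sigma^M$, gives
\[
(R\otimes R)P(R\otimes R)\le P(1-\sigma^M)+\sum_M\sigma^{-M}|v_M\rangle\langle v_M| .
\]
In the block with total angular momentum $M$, we have $|v_M\rangle\langle v_M|\le\|2^{j/2}v_M\|^2\,2^{-j}$. Using $\binom Mj\le\binom M2\binom{M-2}{j-2}$,
\[
\sigma^{-M}\|2^{j/2}v_M\|^2\le8M^2\delta^4\sigma^{-M}(\sigma^2+2\delta^2)^{M-2}\le C\delta^2e^{-\delta M/2}.
\]
Moreover, $\sum_{\rm pairs}P\sigma^M$ is bounded below both by $\binom{\nu_0}2$ and by $V_{3\delta}$. By Eqs.\,(\ref{dens1}) and (\ref{dens2}), the change of $V$ is at most
\[
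-\frac12\binom{\nu_0}{2}-\frac12V_{3\delta}+C\delta^2(\delta^{-1}+V_{\delta/2}).
\]

{\it Bounded potential.} We have $R|w\rangle=|w\rangle-e^{-(1-q^2)|w|^2/2}|qw\rangle$, and therefore
\[
\pm\big(R|w\rangle\langle w|R-|w\rangle\langle w|\big)\le2e^{-\delta|w|^2}\big(|w\rangle\langle w|+|qw\rangle\langle qw|\big).
\]
By Eqs.\,(\ref{symbol}) and (\ref{dens1}), the change of $\sum_iU(z_i)$ is at most $C\|U\|_\infty(\delta^{-1}+V_\delta)$.

{\it Angular momentum.} We have $bR=(1-q^m)b+q^m(2\delta\,\partial_z)$. Convexity of the square, applied to each orbital, gives
\[
Rb^\dagger bR-b^\dagger b\le4\delta^2mq^{m-1}\le Ce^{-\delta m}.
\]
The change of $\vartheta L$ is thus at most $C\vartheta(\delta^{-1}+V_\delta)$.

Since $V_\delta\le V_{\delta/2}$, the total change of $K$ is at most
\[
-\frac12\binom{\nu_0}{2}-\frac12V_{3\delta}+C(\delta^2+\eta_0)(\delta^{-1}+V_{\delta/2}).
\]
Finally we average the channel over $0<\delta<\delta_0$, with the probability density $2\delta/\delta_0^2$. The mean of $\delta^{-1}$ is $2/\delta_0$. By a change of variable, the mean of $V_{\delta/2}$ is at most $36$ times that of $V_{3\delta}$. Choosing first $\delta_0$ and then $\eta_0$ small enough, we obtain Eq.\,(\ref{loss}). \hfill$\square$

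\subsection{Proof of Proposition 1}

On the direct sum of the sectors with $0\le n\le N$ atoms, consider
\begin{equation}
K=V+\theta L+\varepsilon\sum_i\Theta_N(s_i)-(4\varepsilon N^2+2\theta N)\,n .
\end{equation}
This has the form required in Lemma 3, with $\vartheta=\theta+4\varepsilon N$ and $U(z)=\varepsilon(2N-|z|^2)_+^2+{\rm const}$. Furthermore $\vartheta+\|U\|_\infty\le C\eta$, so that the lemma applies when $\eta$ is small.

The second derivatives of $U$ are bounded by $C\varepsilon N$. Thus $U(z_1)+U(z_2)=2U(x/\sqrt2)+O(\varepsilon N|u|^2)$. The first term commutes with $P$, and so
\begin{equation}
\binom n2^{1/2}\big\|P\,[U(z_1)+U(z_2)]\,(1-P)\big\|\le C\varepsilon N^2 .
\label{offdiag}
\end{equation}

Since $\vartheta>0$, the operator $K$ has a normalized ground state $\Psi$ with definite $n$ and $L$. Let $\mathsf E$ be its energy. We first show that
\begin{equation}
\langle\Psi|V|\Psi\rangle\le C(\varepsilon N^2)^2 .
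\label{small}
\end{equation}
We may assume that $n\ge2$. Put $\Phi=T\Psi$. In the identity $\mathsf E\|\Phi\|^2=\langle\Phi|TK\Psi\rangle$ we use Eqs.\,(\ref{square}) and (\ref{offdiag}), and drop the nonnegative angular momentum of the pair. This gives
\begin{equation}
\mathsf E\|\Phi\|^2\ge\langle\Phi|1+Y+K'|\Phi\rangle-2\|U\|_\infty\|\Phi\|^2-C\varepsilon N^2\|\Phi\| .
\label{lower}
\end{equation}

For an upper bound, project the pair in $\Phi$ with $\rho_{p\alpha}$, discard it, and apply $\mathcal C_\alpha$ to the spectators. The resulting state has fewer than $N$ atoms, so its energy, after normalization, is at least $\mathsf E$. We use Eq.\,(\ref{loss}), integrate with $2\,d^2\alpha/\pi$, and sum with the weights $y_p/\sum_{p'}y_{p'}$. Since $\sum_py_p<1/2$,
\begin{equation}
\mathsf E\|\Phi\|^2\le\Big\langle\Phi\Big|K'-\sum_py_pV^{(p)}+\frac\gamma2\Big|\Phi\Big\rangle .
\label{upper}
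\end{equation}
The operator $K'$ cancels between Eqs.\,(\ref{lower}) and (\ref{upper}). Lemma 1 then yields $(\gamma/2-2\|U\|_\infty)\|\Phi\|^2\le C\varepsilon N^2\|\Phi\|$. For small $\eta$ this is Eq.\,(\ref{small}).

Let $Q$ project on the orthogonal complement of the zero modes, and let $\Psi_0=(1-Q)\Psi$. By Lemma 1, $Q\le V/\gamma$, and hence $\|Q\Psi\|\le C\varepsilon N^2$. For small $\eta$ this is less than $1/2$. By the same inequality and Eq.\,(\ref{offdiag}),
\[
\|QK\Psi_0\|\le\gamma^{-1/2}\|TK\Psi_0\|\le C\varepsilon N^2 .
\]
The identity $\mathsf E\|\Psi_0\|^2=\langle\Psi_0|K|\Psi\rangle$ therefore gives
\[
\mathsf E\ge\frac{\langle\Psi_0|K|\Psi_0\rangle}{\|\Psi_0\|^2}-C\varepsilon N^2 .
\]
We apply Lemma 2 to $\Psi_0$, noting that $\Theta_N\ge\Theta_n$. The terms proportional to $d$ have a nonnegative sum, because $\theta\ge C_0\varepsilon N$. Hence
\[
\mathsf E\ge\theta n(n-1)+\tfrac43\varepsilon n^3-(4\varepsilon N^2+2\theta N)n-C\varepsilon N^2 .
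\]
The right side decreases with $n$ for $0\le n\le N$, so we may set $n=N$. On the sector with $N$ atoms we have $K\ge\mathsf E$ and $\sum_i\Theta_N(s_i)\le W$. This proves Eq.\,(\ref{prop}). \hfill$\square$

\section{Overlap with the Laughlin state}

In the sector $L=L_N$ we have $Q=1-|\Psi_L\rangle\langle\Psi_L|$ and
\begin{equation}
(H-E_L)\Psi_L=\tfrac\lambda2\,QW\Psi_L .
\label{resid}
\end{equation}
We first bound the norm of this vector. The one-body terms of $W$ for atoms $1$ and $2$ add up to a function of $M$ plus $(m_1-m_2)^2/2$. Since $m_1-m_2=x\partial_u+u\partial_x$,
\[
(m_1-m_2)^2|M,0\rangle=M|M,0\rangle+\sqrt{2M(M-1)}\,|M-2,2\rangle .
\]
In the Laughlin state $M\le4N$, and $\nu_w$ takes only the values $0$ and $1$. Using Lemma 1, and Eq.\,(\ref{dens2}) with $\beta=0$, we find
\begin{equation}
\|QW\Psi_L\|^2\le\gamma^{-1}\|TW\Psi_L\|^2\le CN^2\Big\langle\sum_{\rm pairs}2^{-j}\Big\rangle\le CN^2\int\langle\nu_w\rangle\,d^2w\le CN^3 .
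\label{var}
\end{equation}

\subsection{Weak anharmonicity}

Take $\theta=\eta/N$ and $\varepsilon=\eta/(C_0N^2)$ in Proposition 1. With Eq.\,(\ref{W0}), this gives $W-W_0\ge-CN^2(1+V)$ in the sector $L=L_N$. Since $Q\le V/\gamma$, we have for small enough $\kappa_0$
\begin{equation}
Q(H-E_L)Q\ge g(1-C\kappa)V\ge\tfrac12\gamma g\,Q .
\label{QHQ}
\end{equation}
By the min-max principle, the second eigenvalue of $H$ is at least $E_L+\gamma g/2$, whereas $E\le E_L$. This proves the uniqueness and the gap.

Write the ground state as $\Psi=c_0\Psi_L+Q\Psi$. The eigenvalue equation splits into
\[
Q(H-E)Q\Psi=-c_0\tfrac\lambda2QW\Psi_L,\qquad c_0(E-E_L)=\tfrac\lambda2\langle QW\Psi_L|Q\Psi\rangle .
\]
The first equation, with Eqs.\,(\ref{var}) and (\ref{QHQ}), gives $\|Q\Psi\|\le C|c_0|\lambda N^{3/2}/g=C|c_0|\kappa/\sqrt N$. The second then gives $E_L-E\le C\lambda^2N^3/g=Cg\kappa^2/N$. This is Theorem 1(a).

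\subsection{Strong anharmonicity}

As a trial state, put one atom in each of the orbitals $m=N-1+k$. We take $|k|\le(N-1)/2$ for odd $N$, and $1\le|k|\le N/2$ for even $N$. This state has $L=L_N$ and $W\le\frac{13}{12}N^3+CN^2$. Its interaction energy satisfies
\[
\langle V\rangle\le\sum_{m\ {\rm occupied}}\ \sum_{m'\ge0}\binom{m+m'}{m}2^{-m-m'}=2N .
\]
Comparing with Eq.\,(\ref{W0}), we get
\[
E_L-E\ge\frac{\lambda N^3}{8}\left(1-\frac{16}{\kappa}-\frac CN\right).
\]
For $\kappa\ge17$ and $N$ larger than a constant, this is at least $c\lambda N^3$. For any ground state, Eqs.\,(\ref{resid}) and (\ref{var}) imply $(E_L-E)|\langle\Psi|\Psi_L\rangle|\le C\lambda N^{3/2}$. Theorem 1(b) follows, the finitely many remaining values of $N$ being covered by enlarging $C$.

\subsection{Fixed rotational frequency}

Set $\varepsilon=\lambda/g$ and $\theta=2(1-\Omega)/g$. The hypothesis of Theorem 2 is then that of Proposition 1. Comparing a ground state of $H-\Omega L$ with $\Psi_L$, we have
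\[
2\langle V\rangle+\theta\langle L-L_N\rangle+\varepsilon\langle W-W_0\rangle\le0 .
\]
Equations (\ref{prop}) and (\ref{W0}) give $\langle V\rangle\le(1+C_1)\kappa$. Since $Q\le V/\gamma$, this proves Theorem 2.

\section{Summary and conclusions}

We have shown that the fate of the bosonic Laughlin state in a quadratic-plus-quartic trap is decided by the ratio $\kappa=\lambda N^2/g$. Below a constant value of $\kappa$, the state survives together with its gap, and the overlap tends to one as $N$ grows. For $\kappa\ge17$ the overlap tends to zero. The quantity to be compared with the gap is thus the quartic energy of one atom, rather than that of the whole cloud.

This also delimits the numerical conclusions of Refs.\,\cite{source,frag}. The calculations of Ref.\,\cite{source} have $\kappa=N^2$, between $16$ and $36$. For $\kappa\le\kappa_0$, on the other hand, the ground state at $L=N(N-1)$ is correlated, so anharmonicity by itself does not restore the mean-field description. For large $N$, the Laughlin state is also lost well before the value $\lambda\sim g/N^{3/2}$ estimated from the giant vortex.

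Our results concern the model projected on the lowest Landau level. The constant $\kappa_0$ given by the proof is very small, and we have not tried to optimize it. Whether the overlap drops at a single value of $\kappa$ between $\kappa_0$ and $17$, and what that value is, remains open.

\begin{thebibliography}{99}
\bibitem{LSY} E. H. Lieb, R. Seiringer, and J. Yngvason, Phys. Rev. A {\bf 79}, 063626 (2009).
\bibitem{Laughlin} R. B. Laughlin, Phys. Rev. Lett. {\bf 50}, 1395 (1983).
\bibitem{WGS} N. K. Wilkin, J. M. F. Gunn, and R. A. Smith, Phys. Rev. Lett. {\bf 80}, 2265 (1998).
\bibitem{Cooper} N. R. Cooper, Adv. Phys. {\bf 57}, 539 (2008).
\bibitem{source} G. Vasilakis, A. Roussou, J. Smyrnakis, M. Magiropoulos, W. von Klitzing, and G. M. Kavoulakis, arXiv:1905.09594.
\bibitem{frag} A. Roussou, J. Smyrnakis, M. Magiropoulos, N. K. Efremidis, W. von Klitzing, and G. M. Kavoulakis, arXiv:1810.07609.
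\bibitem{RSY} N. Rougerie, S. Serfaty, and J. Yngvason, Phys. Rev. A {\bf 87}, 023618 (2013); J. Stat. Phys. {\bf 154}, 2 (2014).
\bibitem{OAI1} OpenAI, {\it A Fock-space inequality and the Laughlin spectral gap}, preprint (2026), github.com/openai/math.
\bibitem{SK} M. G. Scheer and E. Khalaf, arXiv:2610.18854.
\bibitem{ST} A. Seidel and X. Tang, arXiv:2612.41373, Secs. I\,D and I\,F.
\bibitem{OAI2} OpenAI, {\it Uniform stability of the spherical Laughlin gap}, preprint (2026), github.com/openai/math.
\bibitem{AS} M. Abramowitz and I. A. Stegun, {\it Handbook of Mathematical Functions} (Dover, New York, 1965), Sec. 22.14.
\bibitem{LRY} E. H. Lieb, N. Rougerie, and J. Yngvason, Commun. Math. Phys. {\bf 365}, 431 (2019).
\bibitem{Carleson} L. Carleson, Math. Z. {\bf 73}, 190 (1960).
\bibitem{Serfaty} S. Serfaty, Duke Math. J. {\bf 169}, 2887 (2020).
\bibitem{Onsager} L. Onsager, J. Phys. Chem. {\bf 43}, 189 (1939).
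\bibitem{Ginibre} J. Ginibre, J. Math. Phys. {\bf 6}, 440 (1965).
\bibitem{Gross} L. Gross, Amer. J. Math. {\bf 97}, 1061 (1975).
\bibitem{Carlen} E. A. Carlen, J. Funct. Anal. {\bf 97}, 231 (1991).
\bibitem{LZ} Y. Liu and Z. Zhu, arXiv:2611.17871.
\end{thebibliography}

\end{document}
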